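\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand\Lp{{\mathcal L}_+}
\newcommand\M{\mathcal M}
\newcommand\AV{\mathcal{AV}}
\newcommand\OO{\mathcal O}
\newcommand\Sf{\mathcal S}
\newcommand\hh{\widehat{\#}}
\newcommand\hI{\widehat{I}}
\newcommand\Z{\mathbb Z}
\newcommand\Aff{\mathbb A}
\newcommand\del{\partial}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand{\pd}[1]{\frac{\partial}{\partial#1}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GK}{GKdim}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
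\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[$AV$-modules of small Gelfand--Kirillov dimension]
{$AV$-modules of small\\ Gelfand--Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a smooth affine variety of dimension $n$, every finitely generated $AV$-module of Gelfand--Kirillov dimension less than $2n$ is differentiable. The bound $2n$ is optimal. Below this bound, every quasi-coherent sheaf on which vector fields act subject to the Leibniz rule is an $\Lp$-charged $D$-module, with no action of jets assumed.

We also settle the conjecture of Billig and Bouaziz that holonomic sheaves over the completed algebra $\AV$ are differentiable. It holds whenever $n \geq 2$, and it fails on the affine line, where jets can act discontinuously.
\end{abstract}

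\maketitle

\section{Introduction}

On a $D$-module, the action of a vector field depends linearly on its coefficients. On tensor fields, it also involves their first derivatives. Both are examples of $AV$-modules, where the algebra $A$ of functions and the Lie algebra $V$ of vector fields are tied together only by the Leibniz rule. An $AV$-module is called differentiable if the action of a vector field is a differential operator of finite order in its coefficients. Such modules can be localized, and so can be studied geometrically.

The structure theory of $AV$-modules was built in \cite{BFN, BIN, XL, BR, BI, BI2}. For a smooth quasi-projective variety $X$ of dimension $n$, Billig and Ingalls \cite{BI} used $\infty$-jets of vector fields to complete the algebra $A \# U(V)$ to a sheaf of algebras $\AV$. The main theorem of Billig and Bouaziz \cite{BB} describes modules over $\AV$ as $\Lp$-charged $D$-modules, where $\Lp$ is the bundle of virtual jets. In this description, the action of jets is a part of the data. It leaves open which modules defined by the Leibniz rule alone are of this form.

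It was conjectured in \cite{BB} that holonomic modules, that is, finitely generated modules of Gelfand--Kirillov dimension $n$, are differentiable. Bouaziz and Rocha \cite{BR} had proved this for modules that are finitely generated over $A$. Billig and Rocha \cite{BRo1} proved it for $A \# U(V)$-modules on the affine space. Their later work \cite{BRo2} on arbitrary varieties takes differentiability as a hypothesis.

Our main result is Theorem \ref{main}: \emph{on any smooth affine variety, a finitely generated $AV$-module of Gelfand--Kirillov dimension less than $2n$ is differentiable}. This fails in dimension $2n$ on every variety. In the same range, we show that a finitely generated module has a finite filtration whose quotients have order at most one (Theorem \ref{filtration}). A module of length $\ell$ has order at most $\ell$ if $n \geq 2$, and at most $\ell + 1$ if $n=1$ (Corollary \ref{order}). For vector bundles on complex manifolds, the bound $\mathrm{rank} + 1$ is due to Bouaziz \cite{Bou1}.

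The core of the proof is in Sections \ref{brackets} and \ref{point}, and does not involve an action of $A$. We show there that if the Lie algebra of vector fields vanishing at a point acts on a module of Gelfand--Kirillov dimension less than $n$, then each vector is annihilated by all fields vanishing to a high enough order. This also gives an analogue of Bernstein's inequality for $V$ itself (Corollary \ref{bernstein}). In Sections \ref{supports} and \ref{diff}, we reduce the main theorem to this statement by passing to a generic point of the support.

Section \ref{sheaves} deals with sheaves. Theorem \ref{charged} removes the assumption on jets from the description given in \cite{BB}: below dimension $2n$, the Leibniz rule by itself produces an $\Lp$-charged $D$-module. We then turn to the conjecture in its original form. It is not a special case of Theorem \ref{main}, since finite generation over $\AV$ is weaker than finite generation over $A \# U(V)$. We prove it for all $n \geq 2$ in Corollary \ref{conj}.

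The last section contains the examples showing that our bounds are optimal, and a counterexample to the original conjecture for $n=1$ (Theorem \ref{counter}).

\section{$AV$-modules and their growth}

We work over an algebraically closed field $K$ of characteristic $0$. Let $X$ be a smooth irreducible affine variety of dimension $n \geq 1$, and put $A = \OO(X)$, $V = \Der A$. An $AV$-module is a module over the smash product $A \# U(V)$. In other words, it is an $A$-module and a $V$-module in which $\eta(fm) = \eta(f) m + f (\eta m)$. The subspace $A \# V = A \otimes V$ is a Lie algebra, with
\begin{equation}
\label{smash}
[f \# \eta, g \# \mu] = f \eta(g) \# \mu - g \mu(f) \# \eta + fg \# [\eta, \mu].
\end{equation}

Let $\Delta \subset A \otimes A$ be the ideal of the diagonal, and write $\delta(f) = 1 \otimes f - f \otimes 1$. We regard $A \otimes A$ as an $A$-algebra through the first factor. If $a_1, \ldots, a_s$ generate $A$, then the elements $\delta(a_i)$ generate both this $A$-algebra and the ideal $\Delta$. For $N \geq 1$, the subspace
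$$ I_N = \Delta^N (A \otimes V) = \Delta^N \otimes_A V $$
is an ideal in $A \# V$ \cite[Section 4]{BB}. The ideal $I_1$ is the kernel of the anchor map $f \# \eta \mapsto f\eta$, so it commutes with $A$. On $I_1$, the first two terms of (\ref{smash}) contribute zero, and the bracket is the $A$-bilinear extension of the bracket of $V$. In particular, $[I_a, I_b] \subset I_{a+b-1}$. It also follows that for an $AV$-module $M$, the subspace
$$ M[N] = \{ m \in M \mid I_N m = 0 \} $$
is a submodule.

\begin{definition}
An $AV$-module $M$ is $N$-differentiable if $M = M[N]$, and differentiable if this holds for some $N$. It is locally differentiable if $M = \bigcup_N M[N]$.
\end{definition}

The first notion agrees with the one in \cite{BB}. It means that the map $V \to \End_K M$ is a differential operator of order at most $N-1$ \cite{BRo2}. A finitely generated locally differentiable module is differentiable.

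Let $\Sf$ be a family of linear operators on a vector space $M$. For a finite set $S \subset \Sf$ and $m \in M$, let $F_r(S,m)$ be the span of the vectors $s_1 \cdots s_j m$ with $s_i \in S$ and $0 \leq j \leq r$. We use the standard definition of the Gelfand--Kirillov dimension, as in \cite{BRo2}:
$$ \GK M = \sup_{S, m} \ \limsup_{r \to \infty} \frac{\log \dim F_r(S,m)}{\log r}. $$
No finite generation is assumed. This number does not change if $\Sf$ is replaced by the algebra that it generates, and it does not increase on passing to subquotients.

\section{Multiplication by functions via Lie brackets}
\label{brackets}

We will need the results of this section and the next one over a function field. So in these two sections $k$ is any field of characteristic $0$, $A$ is a smooth $k$-algebra which is a domain of dimension $n \geq 1$, and $V = \Der_k A$.

The next identity belongs to the family of differentiator identities used in \cite{BF, BR}. The lemmas of this section imply that $V$ is a finitely generated Lie algebra. That theorem is proved in \cite{Bou2}, where the appendix also gives a short algebraic argument. What we need is the quantitative form in Corollary \ref{generation}.

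\begin{lemma}
\label{identity}
For $a \in A$ and $\eta, \mu, \xi \in V$,
\begin{multline*}
[a^2 \eta, [\mu, \xi]] - 2 [a \eta, [a \mu, \xi]] + [\eta, [a^2 \mu, \xi]] \\
= -2\, \xi(a) \big( \eta(a) \mu + \mu(a) \eta \big).
\end{multline*}
\end{lemma}
\begin{proof}
Put $\zeta = [\mu, \xi]$. The identity follows from the expansions
\begin{align*}
[a^2 \eta, [\mu, \xi]] &= a^2 [\eta, \zeta] - 2a \zeta(a) \eta, \\
[a \eta, [a \mu, \xi]] &= a^2 [\eta, \zeta] + a \eta(a) \zeta - a \zeta(a) \eta - a [\eta, \xi(a) \mu] + \xi(a) \mu(a) \eta, \\
[\eta, [a^2 \mu, \xi]] &= a^2 [\eta, \zeta] + 2a \eta(a) \zeta - 2a [\eta, \xi(a) \mu] - 2 \xi(a) \eta(a) \mu. \qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{mult}
There are finitely many $\eta_\nu, \mu_\nu \in V$ such that
\begin{equation}
\label{uv}
\sum_\nu [u \eta_\nu, [v \mu_\nu, \xi]] = uv\, \xi \quad \text{for all \ } u, v \in A, \ \xi \in V.
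\end{equation}
\end{lemma}
\begin{proof}
Denote the right-hand side in Lemma \ref{identity} by $T_{a,\eta,\mu}(\xi)$. It is $A$-linear in each of $\eta, \mu, \xi$. Hence finite sums of the operators $T_{a,\eta,\mu}$ form an $A$-submodule of $\End_A V$. Locally at any point, $\Omega^1_A$ has a basis $da_1, \ldots, da_n$ with $a_i \in A$. For the dual basis $\del_1, \ldots, \del_n$ we have $\sum_i T_{a_i, \del_i, \del_i} = -4\, \mathrm{id}$. So this submodule contains the identity locally, and therefore globally.

Write $\mathrm{id} = \sum T_{a,\eta,\mu}$. Then $uv \cdot \mathrm{id} = \sum T_{a, u\eta, v\mu}$, and we expand each term by Lemma \ref{identity}.
\end{proof}

We fix a finite-dimensional subspace $E \subset V$ which contains all $\eta_\nu, \mu_\nu$ and generates $V$ as an $A$-module.

\begin{corollary}
\label{generation}
Let $B$ be a commutative $k$-algebra, and give $B \otimes V$ the $B$-bilinear bracket. Let $y_1, \ldots, y_s$ generate the $B$-algebra $B \otimes A$. For $N \geq 1$, put $\g^{(N)} = (y_1, \ldots, y_s)^N (B \otimes V)$. Then:

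(1) $\g^{(3N)} \subset [\g^{(N)}, \g^{(N)}]$.

(2) For $|\alpha| \geq N$, the space $y^\alpha E$ lies in the $k$-span of the Lie monomials of length at most $|\alpha|$ in elements of the spaces $y^\beta E$ with $N \leq |\beta| < 3N$. These spaces generate $\g^{(N)}$ as a Lie algebra over $B$.
\end{corollary}
\begin{proof}
Being trilinear, (\ref{uv}) remains valid for $u, v \in B \otimes A$ and $\xi \in B \otimes V$. Since $\g^{(N)}$ is a Lie subalgebra, this gives (1). If $|\alpha| \geq 3N$, write $y^\alpha = u v y^\gamma$, where $u$ and $v$ are monomials of degree $N$. Applying (\ref{uv}) to $\xi \in y^\gamma E$, we get the first claim of (2) by induction on $|\alpha|$. The second claim follows, as the spaces $y^\alpha E$ with $|\alpha| \geq N$ span $\g^{(N)}$ over $B$.
\end{proof}

We will also use the Jacobian criterion in the following form. If $\p \subset A$ is a prime ideal of height $c$, there exist $f_1, \ldots, f_c \in \p$, $\zeta_1, \ldots, \zeta_c \in V$ and $b \in A \setminus \p$ with
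\begin{equation}
\label{jacobian}
\zeta_i(f_j) \equiv b\, \delta_{ij} \pmod{\p}.
\end{equation}

\section{Vector fields vanishing at a point}
\label{point}

Let $\m \subset A$ be an ideal with $A / \m = k$, and let $\g = \m V$. Throughout this section, $M$ is a $\g$-module with $\GK M < n$. We fix $m \in M$ and study the subalgebra
$$ \h = \{ \xi \in \g \mid \xi m = 0 \}. $$

Choose non-zero generators $y_1, \ldots, y_s \in \m$ of the algebra $A$, with $y_1, \ldots, y_n$ algebraically independent. Let $A_r$ be the span of the monomials $y^\alpha$ with $|\alpha| \leq r$, and let $P_r \subset A_r$ be the space of polynomials in $y_1, \ldots, y_n$ of degree at most $r$. For $r \geq 1$, put
$$ \g_r = \sum_{1 \leq |\alpha| \leq r} y^\alpha E. $$
These spaces exhaust $\g$, and $A_q \g_r = \g_{q+r}$. If $S$ is a basis of $\g_2$, then $\g_r m \subset F_r(S,m)$ by Corollary \ref{generation}(2). So there is $d < n$ such that
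\begin{equation}
\label{small}
\dim \g_r m \leq r^d \quad \text{for all large } r.
\end{equation}
In contrast, $\dim P_r \geq r^n / n!$. As a first consequence,
\begin{equation}
\label{pigeon}
\text{if } W \subset V, \ \dim W < \infty, \text{ then } gW \subset \h \text{ for some } g \in A \setminus \{0\}.
\end{equation}
Indeed, $y_1 W \subset \g_c$ for some $c$. The map $P_r \to \Hom(W, \g_{r+c} m)$ which sends $p$ to $\xi \mapsto (p y_1 \xi) m$ then has a non-zero kernel for large $r$.

We do not know yet that $\h$ contains a non-zero $A$-submodule of $V$. As a substitute, we introduce the set
$$ \fa = \{ f \in A \mid \text{for every integer } C \geq 1, \ f^j \g_{Cj} \subset \h \text{ for all large } j \}. $$

\begin{lemma}
\label{radical}
The set $\fa$ is a radical ideal of $A$.
\end{lemma}
\begin{proof}
Let $f, g \in A_c$. The inclusion $(gf)^j \g_{Cj} \subset f^j \g_{(C+c)j}$ shows that $A \fa \subset \fa$. For $j/2 \leq i \leq j$ we have $f^i g^{j-i} \g_{Cj} \subset f^i \g_{(2C+c)i}$, and likewise with $f$ and $g$ exchanged. By the binomial formula, $\fa$ is closed under addition. Finally, $f^j \g_{Cj} \subset (f^2)^i \g_{(3C+c)i}$ for $i = \lfloor j/2 \rfloor \geq 1$, so $f^2 \in \fa$ implies $f \in \fa$.
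\end{proof}

\begin{lemma}
\label{nonzero}
The ideal $\fa$ is non-zero.
\end{lemma}
\begin{proof}
Let $F$ be the field of fractions of $A$. We view $V$ inside $\Der_k F$, which has the basis $\del_i = \del / \del y_i$, $i = 1, \ldots, n$. Fix a non-zero $\xi \in \g_1$ and put
$$ H = \{ u \in F \mid u \xi \in \h \}. $$
Let $R$ be the algebra of all $k$-linear operators on $F$ that preserve $H$. We first construct differential operators that belong to $R$.

Choose $a \in A$ with $\xi(a) \neq 0$. By (\ref{pigeon}), there is $g \neq 0$ with $g a^i A_1 \xi \subset \h$ for $i = 0, 1, 2$. Lemma \ref{identity}, with $\eta = g \xi$ and $\mu = b g \xi$, gives
\begin{equation}
\label{project}
b\, g^2 \xi(a)\, \zeta(a) \in H \quad \text{for all \ } \zeta \in \h, \ b \in A_1.
\end{equation}
Put $w = g^2 \xi(a)^2$. Taking $\zeta = u \xi$ with $u \in H$, we see that $w A_1 \subset R$. Hence
\begin{equation}
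\label{wj}
w^j A_j \subset R \quad \text{for all } j.
\end{equation}
Again by (\ref{pigeon}), there are non-zero $g_i \in A$ with $\mu_i = g_i \del_i \in \h$. Taking $b = 1$ and $\zeta = [\mu_i, u \xi]$ in (\ref{project}), we see that $R$ contains the operator
$$ w \mu_i + g^2 \xi(a)\, [\mu_i, \xi](a). $$
After multiplying by a large power of $w$, we can remove the second summand using (\ref{wj}). Thus $f_i \del_i \in R$ for some non-zero $f_i \in A$.

Choose a non-zero $q \in f_1 \cdots f_n A$ such that $q\, \del_i(y_l) / y_l \in A$ for all $i, l$. In particular, $q \del_i \in V$. Put $\varphi = q^2 w^t$. Then
$$ \del_i(\varphi) = w^{t-1} \big( 2 w q\, \del_i(q) + t q^2 \del_i(w) \big), $$
and the second factor lies in a space $A_c$ independent of $t$. By (\ref{wj}), we can fix $t$ so large that
$$ \varphi, \quad \del_i(\varphi), \quad \varphi\, \del_i(y_l) / y_l, \quad \varphi \del_i \quad \text{all belong to } R. $$

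For any $\alpha \in \Z_+^s$, consider the commuting operators
$$ \nabla_i = y^\alpha \circ \del_i \circ y^{-\alpha} = \del_i - \sum_l \alpha_l\, \del_i(y_l) / y_l . $$
We have $\varphi \nabla_i \in R$, whatever the size of $\alpha$. The relation
$$ \varphi^{|\beta|+1} \nabla_i \nabla^\beta = \big( \varphi \nabla_i - |\beta|\, \del_i(\varphi) \big) \circ \varphi^{|\beta|} \nabla^\beta $$
shows by induction that $\varphi^j \nabla^\beta \in R$ whenever $|\beta| \leq j$.

Now fix $C$. For $|\alpha| \leq Cj$ we have $y^\alpha P_j \xi \subset \g_{(C+1)j+1}$. By (\ref{small}), once $j$ is large, for every such $\alpha$ there is a non-zero $p \in P_j$ with $y^\alpha p \in H$. Let $\beta$ be the exponent of a monomial of top degree in $p$. Then $\del^\beta p$ is a non-zero constant, and
$$ \varphi^j y^\alpha\, \del^\beta p = \varphi^j \nabla^\beta (y^\alpha p) \in H. $$
Therefore $\varphi^j A_{Cj} \xi \subset \h$ for all large $j$. The function $\varphi$ depends on $\xi$, but not on $C$. The product of these functions, taken over a basis of $\g_1$, is a non-zero element of $\fa$.
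\end{proof}

The next lemma shows how relations in $M$ produce new elements of $\fa$.

\begin{lemma}
\label{symbol}
Let $\zeta_1, \ldots, \zeta_n \in \g$, and suppose that
$$ \sum_{|\beta| \leq \kappa} c_\beta\, \zeta_1^{\beta_1} \cdots \zeta_n^{\beta_n} m = 0, \quad c_\beta \in k. $$
Then for every $f \in \fa$, the function $\sigma = \sum_{|\beta| = \kappa} c_\beta\, \zeta_1(f)^{\beta_1} \cdots \zeta_n(f)^{\beta_n}$ belongs to $\fa$.
\end{lemma}
\begin{proof}
By the Leibniz rule, there is $c_0$ with $[\g_r, \zeta_i] \subset \g_{r + c_0}$ for all $r, i$. We may assume that $A_{c_0}$ contains $f$, $\sigma$, $\zeta_i(f)$ and $\zeta_i(\sigma)$. Put $c = 3 \kappa c_0$. We claim that for $t, j \geq 0$ and $r \geq 1$,
\begin{equation}
\label{descent}
\sigma^t f^{j+1} \g_{r+c} \subset \h \quad \Longrightarrow \quad \sigma^{t+\kappa+1} f^j \g_r \subset \h.
\end{equation}

Let $\xi_0 \in \g_r$. For $a, b \geq 1$ we have
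\begin{multline*}
[\sigma^a f^b \xi_0, \zeta_i] = \sigma^{a-1} f^{b-1} \Big( -b\, \sigma \zeta_i(f) \xi_0 \\
+ f \big( \sigma [\xi_0, \zeta_i] - a\, \zeta_i(\sigma) \xi_0 \big) \Big),
\end{multline*}
and the expression in the large parentheses lies in $\g_{r + 3c_0}$. Apply this repeatedly to $\xi = \sigma^{t+\kappa} f^{j+\kappa} \xi_0$. The iterated bracket $[\ldots [\xi, \zeta_{i_1}], \ldots, \zeta_{i_l}]$ lies in $\sigma^t f^{j+1} \g_{r+c}$ if $0 \leq l < \kappa$. If $l = \kappa$, it is congruent modulo this space to
$$ (-1)^\kappa\, \frac{(j+\kappa)!}{j!}\, \zeta_{i_1}(f) \cdots \zeta_{i_\kappa}(f)\, \sigma^{t+\kappa} f^j \xi_0. $$
Now act by $\xi$ on the given relation, and move $\xi$ to the right in each monomial. Under the hypothesis of (\ref{descent}), all terms with fewer than $\kappa$ brackets vanish. The remaining terms add up to a non-zero multiple of $(\sigma^{t+\kappa+1} f^j \xi_0) m$. This proves (\ref{descent}).

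Given $C$, we have $f^j \g_{(C+c)j} \subset \h$ for large $j$. Using (\ref{descent}) $j$ times, we get $\sigma^{(\kappa+1)j} \g_{Cj} \subset \h$. Thus $\sigma^{\kappa+1} \in \fa$, and $\sigma \in \fa$ by Lemma \ref{radical}.
\end{proof}

\begin{theorem}
\label{isotropy}
Let $M$ be a module for $\m V$ with $\GK M < n$. Then every $m \in M$ is annihilated by $\m^N V$ for some $N$.
\end{theorem}
\begin{proof}
Let us show that $\m \subset \fa$. Otherwise, since $\fa$ is radical, some minimal prime $\p$ over $\fa$ does not contain $\m$. Its height $c$ is positive by Lemma \ref{nonzero}. Choose $h \notin \p$ lying in all other minimal primes over $\fa$, so that $h \p \subset \fa$.

Take $f_j$, $\zeta_i$ and $b$ as in (\ref{jacobian}). Multiplying by an element of $\m \setminus \p$, we may assume that $\zeta_1, \ldots, \zeta_c \in \g$. Choose $t_1, \ldots, t_{n-c} \in A$ algebraically independent modulo $\p$, and put $\zeta_{c+l} = t_l \zeta_1$.

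Since $\GK M < n$, the vectors $\zeta_1^{\beta_1} \cdots \zeta_n^{\beta_n} m$ are linearly dependent. The top degree part of a linear relation is a non-zero homogeneous polynomial $p$ in $n$ variables, of some degree $\kappa$. For $\lambda \in k^c$, apply Lemma \ref{symbol} to $f = h \sum_j \lambda_j f_j \in \fa$. Reducing modulo $\p$, we obtain
$$ (hb)^\kappa\, p(\lambda_1, \ldots, \lambda_c, \lambda_1 t_1, \ldots, \lambda_1 t_{n-c}) \in \p \quad \text{for all } \lambda \in k^c. $$
But $hb \notin \p$, and the second factor is a non-zero polynomial in $\lambda$ and $t$. As $k$ is infinite, this contradicts the choice of the $t_l$. Hence $\m \subset \fa$.

We can now choose $j \geq 1$ with $y_l^j \g_{6sj} \subset \h$ for all $l = 1, \ldots, s$. Put $N = 2sj$. A monomial $y^\beta$ with $N \leq |\beta| < 3N$ has $\beta_l \geq 2j$ for some $l$, and then $y^\beta E \subset y_l^j \g_{6sj} \subset \h$. By Corollary \ref{generation}(2), these spaces generate $\m^N V$.
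\end{proof}

\begin{corollary}
\label{bernstein}
Let $k$ be algebraically closed. Every $V$-module with a non-zero action has Gelfand--Kirillov dimension at least $n$.
\end{corollary}
\begin{proof}
Let $\m_1 \neq \m_2$ be maximal ideals. In a module of smaller dimension, each vector is annihilated by $\m_1^N V + \m_2^N V = V$ for some $N$.
\end{proof}

The module $A$ shows that the bound $n$ is optimal in both statements.

\section{Growth transversal to the support}
\label{supports}

We return to the ground field $K$. Let $R$ be a finitely generated commutative algebra and let $M$ be an $R$-module. By a \emph{derivation of $M$} we mean an operator $\eta$ on $M$ together with a derivation of $R$, also denoted by $\eta$, such that $\eta(fm) = \eta(f) m + f (\eta m)$. The next lemma uses the familiar argument behind Kashiwara's lemma for $D$-modules \cite{HTT}.

\begin{lemma}
\label{transversal}
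Let $\p \subset R$ be a prime ideal. Suppose that derivations $\eta_1, \ldots, \eta_c$ of $M$ and $f_1, \ldots, f_c \in \p$ satisfy $\det(\eta_i(f_j)) \notin \p$. Let $t_1, \ldots, t_e \in R$ be algebraically independent modulo $\p$. Let $v_1, \ldots, v_q \in M$ be annihilated by $\p$ and linearly independent over $R/\p$. Then the vectors
$$ \eta_1^{\alpha_1} \cdots \eta_c^{\alpha_c}\, t^\gamma v_i, \quad \alpha \in \Z_+^c, \ \gamma \in \Z_+^e, \ 1 \leq i \leq q, $$
are linearly independent over $K$.
\end{lemma}
\begin{proof}
Replacing the $f_j$ by their $R$-linear combinations, we may assume that $\eta_i(f_j) \equiv b \delta_{ij}$ modulo $\p$, with $b \notin \p$. The $v_i$ generate a free $R/\p$-module $M_0$, in which the vectors $t^\gamma v_i$ are independent over $K$.

Suppose that $\sum_{|\alpha| \leq \kappa} \eta^\alpha w_\alpha = 0$ with $w_\alpha \in M_0$. Multiply by $f^\beta$, where $|\beta| = \kappa$, and move $f^\beta$ to the right. All derivatives of $f^\beta$ of order less than $\kappa$ lie in $\p$, so we are left with $(-b)^\kappa \beta!\, w_\beta = 0$. Thus $w_\beta = 0$, and all $w_\alpha$ vanish by induction on $\kappa$.
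\end{proof}

\begin{corollary}
\label{orbit}
Let $J \subset R$ be an ideal and let $\Sf$ be a family of derivations of $M$. Suppose that at every closed point of $\Spec R$ outside the zero set of $J$, the values of $\Sf$ span a subspace of dimension at least $d$ in the tangent space. If $\GK M < d$ with respect to $R \cup \Sf$, then each vector of $M$ is annihilated by a power of $J$.
\end{corollary}
\begin{proof}
If no power of $J$ annihilates $v$, then $Rv$ has an associated prime $\p$ not containing $J$. Let $v_1 \in Rv$ have annihilator $\p$, let $Z$ be the zero set of $\p$, and put $e = \dim Z$. Choose a smooth point $z$ of $Z$ outside the zero set of $J$. The differentials at $z$ of the elements of $\p$ cut out the $e$-dimensional space $T_z Z$. So the matrix $(\eta(f)(z))$, where $\eta \in \Sf$ and $f \in \p$, has rank $c \geq d - e$. Lemma \ref{transversal} gives $\GK M \geq c + e \geq d$, a contradiction.
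\end{proof}

\section{Differentiability of $AV$-modules}
\label{diff}

We apply Corollary \ref{generation} with $k = K$, $B = A$ and $y_i = \delta(a_i)$, where the $a_i$ generate $A$. It says that $I_N$ is finitely generated as a Lie algebra over $A$, and that $I_{3N} \subset [I_N, I_N]$.

\begin{lemma}
\label{extension}
Let $M$ be an $AV$-module and let $M' = \bigcup_N M[N]$. Then $(M/M')[N] = 0$ for all $N$.
\end{lemma}
\begin{proof}
Suppose that $I_N m \subset M'$. Choose $N' \geq N$ such that a finite set of generators of $I_N$ sends $m$ into $M[N']$. Since $M[N']$ is a submodule, $I_N m \subset M[N']$. Hence $[I_{N'}, I_{N'}]\, m = 0$, and $m \in M[3N']$.
\end{proof}

We are ready for the main result.

\begin{theorem}
\label{main}
Let $X$ be a smooth irreducible affine variety of dimension $n$. Every $AV$-module $M$ on $X$ with $\GK M < 2n$ is locally differentiable. If $M$ is finitely generated, it is differentiable.
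\end{theorem}
\begin{proof}
By Lemma \ref{extension}, it is enough to show that if such a module $M$ is non-zero, then $M[N] \neq 0$ for some $N$. Indeed, this can then be applied to $M/M'$.

Let $\p \subset A$ be maximal among the annihilators of non-zero vectors of $M$. Then $\p$ is prime, and $M_0 = \{ v \in M \mid \p v = 0 \}$ is a non-zero torsion-free $A/\p$-module. It is stable under $I_1$, because $I_1$ commutes with $A$. Let $k$ be the field of fractions of $A/\p$. Then $M_0$ embeds into
$$ W = k \otimes_A M_0, $$
which is a module for the Lie algebra $k \otimes_A I_1$ over $k$.

The algebra $A_k = k \otimes_K A$ is a smooth domain of dimension $n$ over $k$, and $V_k = k \otimes_K V$ is its Lie algebra of $k$-derivations. Let $\m$ be the kernel of the multiplication map $A_k \to k$. The sequence of $A$-modules
$$ 0 \to I_1 \to A \otimes V \to V \to 0 $$
splits, as $V$ is projective. Therefore $k \otimes_A I_1 = \m V_k$, and the image of $I_N$ lies in $\m^N V_k$.

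Let us estimate the growth of $W$ over $k$. It suffices to consider finite sets $S \subset I_1$ and vectors $v \in M_0$. Choose a $k$-basis $v_1, \ldots, v_q$ of $k F_r(S,v)$ consisting of vectors from $F_r(S,v)$. Let $c$ be the height of $\p$. Take $\zeta_1, \ldots, \zeta_c \in V$ as in (\ref{jacobian}), and $t_1, \ldots, t_{n-c} \in A$ algebraically independent modulo $\p$. Let $S'$ be the union of $S$ with these $n$ elements. By Lemma \ref{transversal},
$$ \binom{r+n}{n} \dim_k k F_r(S,v) \leq \dim_K F_{2r}(S', v). $$
So the Gelfand--Kirillov dimension of $W$ over $k$ is at most $\GK M - n < n$.

By Theorem \ref{isotropy}, each $v \in M_0$ is annihilated in $W$ by some $\m^N V_k$. Since $M_0 \subset W$, we get $I_N v = 0$.
\end{proof}

In particular, holonomic modules over $A \# U(V)$ are differentiable for all $n \geq 1$. The same growth condition also restricts the action of the higher jets.

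\begin{theorem}
\label{filtration}
A finitely generated $AV$-module $M$ with $\GK M < 2n$ has a finite filtration by submodules with $2$-differentiable quotients. In particular, if $M$ is simple, it is $2$-differentiable.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, $I_N M = 0$ for some $N$. We use induction on $N$, and may assume that $N \geq 3$. Then $[I_{N-1}, I_{N-1}] \subset I_N$, so $M$ is a module over the commutative algebra
$$ R = \Sym_A (I_{N-1} / I_N), \quad \text{where \ } I_{N-1} / I_N \cong S^{N-1} \Omega^1_A \otimes_A V. $$
Let $J \subset R$ be the ideal generated by $I_{N-1}/I_N$. Here $\Spec R$ is a vector bundle over $X$, and $J$ defines its zero section. At a point with tangent space $T$, the fiber is $\Hom(T, S^{N-1} T)$.

The elements of $A \# V$ are derivations of the $R$-module $M$. They act on $A$ through the anchor map and on $I_{N-1}/I_N$ through the bracket. The resulting vector fields on $\Spec R$ project onto all vector fields on $X$. Those coming from $I_1$ are vertical, and give the natural action of $\gl(T)$ on each fiber.

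We claim that every non-zero $GL(T)$-orbit in a fiber has dimension at least $n$. Scalars act with the non-zero weight $N-2$, so the orbit is a cone. This proves the claim for $n = 1$. For $n \geq 2$, the closure of the projectivized orbit contains a closed orbit, which is a partial flag variety. It is not a point, since $T$ and $S^{N-1} T$ are non-isomorphic irreducible $SL(T)$-modules. So its dimension is at least $n - 1$, and the claim follows.

Thus Corollary \ref{orbit} applies with $d = 2n$, and the generators of $M$ are annihilated by a power of $J$. Each ideal $J^i$ is stable under $A \# V$. Hence $J^i M$ is a submodule, generated by the products of generators of $J^i$ with generators of $M$. It is therefore finitely generated, and is zero for large $i$. The quotients $J^i M / J^{i+1} M$ are annihilated by $I_{N-1}$, and the induction hypothesis applies to them.
\end{proof}

Let $L_j$ be the space of vector fields in variables $X_1, \ldots, X_n$ whose coefficients are homogeneous polynomials of degree $j+1$. Thus $L_0 = \gl_n$. For $n \geq 2$, the space $L_j$ is the sum of two non-isomorphic irreducible $\fsl_n$-modules: the fields with zero divergence, and the multiples of the Euler field. Their highest weights are $(j+1) \omega_1 + \omega_{n-1}$ and $j \omega_1$.

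\begin{corollary}
\label{order}
Let $M$ be an $AV$-module of finite length $\ell \geq 1$ with $\GK M < 2n$. Then $M$ is $(\ell+1)$-differentiable if $n \geq 2$, and $(\ell+2)$-differentiable if $n = 1$.
\end{corollary}
\begin{proof}
By Theorem \ref{filtration}, any product of $\ell$ elements of $I_2$ annihilates $M$. Hence so does the $A$-module $\Gamma$ spanned by the Lie monomials of length at least $\ell$ in elements of $I_2$.

We have $[L_1, L_j] = L_{j+1}$ for $j \geq 1$, unless $n = j = 1$. This is clear for $n=1$. For $n \geq 2$, brackets with $X_2^2 \pd{X_1}$ give both $X_2^{j+2} \pd{X_1}$ and $X_1 X_2^{j+1} \pd{X_1}$. The first field has zero divergence and the second does not, so together they generate the $\fsl_n$-module $L_{j+1}$.

The fibers of the bundles $I_{j+1} / I_{j+2}$ are the spaces $L_j$, compatibly with the brackets. It follows that $I_{j+1} \subset \Gamma + I_{j+2}$ for all $j \geq \ell$ if $n \geq 2$, and for all $j \geq \ell + 1$ if $n = 1$. Since $M$ is differentiable, we conclude by descending induction on $j$.
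\end{proof}

\section{Sheaves of $AV$-modules}
\label{sheaves}

Let now $X$ be a smooth irreducible quasi-projective variety of dimension $n$, with tangent sheaf $\Theta$. Sheaves of modules are assumed to be quasi-coherent over $\OO$. An \'etale chart is an affine open set $U$ with an \'etale map $(x_1, \ldots, x_n) : U \to \Aff^n$. In a chart, we write $A = \OO(U)$ and $V = \Theta(U)$.

We recall what we need from \cite{BI} and \cite[Sections 4, 5]{BB}. The Lie algebra of jets of vector fields is $A \hh V = \varprojlim (A \# V)/I_N$. In a chart there is an isomorphism
\begin{equation}
\label{iso}
A \hh V \cong V \ltimes \prod_{j \geq 0} (A \otimes L_j),
\end{equation}
where $V$ acts on the coefficients in $A$. Here $g \# \pd{x_i}$ corresponds to $g \pd{x_i} \in V$, and $(g \otimes 1) \delta(x)^\alpha (1 \otimes \pd{x_i})$ corresponds to $g X^\alpha \pd{X_i}$ for $\alpha \neq 0$. The closure of $I_N$ is $\hI_N = \prod_{j \geq N-1} (A \otimes L_j)$. The ideals $\hI_1$ form the sheaf $\Lp$ of virtual jets. (The tensor product $A \otimes \widehat{L}_+$ of \cite{BB} is a completed one; compare \cite{BRo2}.)

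The algebra $\AV(U)$ is the strong enveloping algebra of $(A, A \hh V)$. Its modules are the $A$-modules with an $A$-linear action of $A \hh V$ satisfying the Leibniz rule. An $\Lp$-charged $D$-module is a sheaf with an $\OO$-linear action of $\Lp$ and a $D$-module structure in each chart, which obey the commutation relations of (\ref{iso}) and the transformation laws that (\ref{iso}) induces between charts. By the main theorem of \cite{BB}, it is an $\AV$-module, with vector fields acting by
\begin{equation}
\label{action}
\rho\left( f \pd{x_i} \right) = f \pd{x_i} + \big( f(x+X) - f(x) \big) \pd{X_i}.
\end{equation}

We call an action of jets \emph{continuous} if every section over a chart is annihilated by some $\hI_N$.

\begin{theorem}
\label{charged}
Let $\M$ be a sheaf of $\OO$-modules with an action of $\Theta$ satisfying the Leibniz rule. Suppose that $\GK \M(U) < 2n$ over $A \# U(V)$ for every \'etale chart $U$. Then $\M$ has a unique structure of a continuous $\Lp$-charged $D$-module for which (\ref{action}) is the given action of $\Theta$.
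\end{theorem}
\begin{proof}
By Theorem \ref{main}, $\M(U)$ is the union of the submodules $\M(U)[N]$. Each of them is a module for $(A \# V)/I_N = (A \hh V)/\hI_N$. So the action of $A \# V$ has a unique continuous extension to $A \hh V$.

Let $U' \subset U$ be charts, $m \in \M(U)$ and $\xi \in A \hh V$. Choose $N$ such that $m \in \M(U)[N]$ and $m|_{U'} \in \M(U')[N]$. A single representative of $\xi$ modulo $\hI_N$ in $A \# V$ computes its action on both sections. Hence the extensions commute with restriction. Decomposing them by (\ref{iso}), we obtain the action of $\Lp$ and the $D$-module structures, with the required relations and transformation laws. Finally, the right-hand side of (\ref{action}) is the image of $1 \# f \pd{x_i}$ under (\ref{iso}).
\end{proof}

For modules over $\AV$, an action of jets is given in advance. It need not coincide with the continuous action that we have just constructed. For $n \geq 2$, we can compare the two with the help of $\fsl_n \subset L_0$.

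\begin{lemma}
\label{locfin}
Let $n \geq 2$, and let $M$ be an $AV$-module on an \'etale chart $U$ with $\GK M < 2n-1$. Then $\fsl_n$ acts on $M$ locally finitely.
\end{lemma}
\begin{proof}
The elements $e_j = X_1 \pd{X_j}$, $2 \leq j \leq n$, commute with each other and with $A$. So $M$ is a module over the polynomial ring $R = A[e_2, \ldots, e_n]$. The operators $\pd{x_i}$, and $X_p \pd{X_q}$ with $p, q \geq 2$, are derivations of this module. They act on $R$ as $\pd{x_i}$ and $-e_q \pd{e_p}$. These vector fields span the tangent spaces of $U \times \Aff^{n-1}$ away from $U \times \{0\}$. By Corollary \ref{orbit}, $e_2$ acts locally nilpotently.

The same argument applies to every $GL_n$-conjugate of $e_2$. Such conjugates span $\fsl_n$, so the claim follows from the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{theorem}
\label{continuous}
Let $n \geq 2$, let $U$ be an \'etale chart, and let $M$ be an $\AV(U)$-module with $\GK M < 2n - 1$. Then the action of jets on $M$ is continuous. If $M$ is finitely generated over $\AV(U)$, then $\hI_N M = 0$ for some $N$.
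\end{theorem}
\begin{proof}
By Lemma \ref{locfin}, any vector of $M$ lies in a finite-dimensional $\fsl_n$-submodule $W$. By Theorem \ref{main}, $I_N W = 0$ for some $N$. The action gives a homomorphism of $\fsl_n$-modules
$$ \pi : \ \hI_N = \prod_{j \geq N-1} (A \otimes L_j) \longrightarrow H = \Hom_K (W, M), $$
which vanishes on each individual factor $A \otimes L_j$.

Let $C$ be the Casimir element of $\fsl_n$ and let $\lambda \in K$. The eigenvalues of $C$ on $L_j$ are rational numbers tending to infinity with $j$. So $C - \lambda$ is invertible on all but finitely many factors, and the image of $\pi$ lies in $(C - \lambda) H$. The module $H$ is locally finite, hence is a direct sum of eigenspaces of $C$. Thus $\bigcap_\lambda (C - \lambda) H = 0$, and $\pi = 0$.

The last claim follows, since the vectors annihilated by $\hI_N$ form an $\AV(U)$-submodule.
\end{proof}

Following \cite{BB}, a sheaf $\M$ of $\AV$-modules is \emph{holonomic} if for each \'etale chart $U$, the $\AV(U)$-module $\M(U)$ is finitely generated and is either zero or of Gelfand--Kirillov dimension $n$.

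\begin{corollary}
\label{conj}
If $n \geq 2$, every holonomic sheaf of $\AV$-modules is differentiable.
\end{corollary}
\begin{proof}
Since $n < 2n-1$, Theorem \ref{continuous} applies in every chart. Choose $N$ such that $\hI_N \M(U) = 0$ for all $U$ in a finite atlas. If $U' \subset U$ is affine, then $\M(U')$ is generated over $\OO(U')$ by $\M(U)$. So it is annihilated by $\OO(U') \otimes L_j$ for $j \geq N-1$, and then by $\hI_N$, by continuity. Being annihilated by $I_N$ is a local condition, so $\M$ is $N$-differentiable.
\end{proof}

\begin{remark}
For $n \geq 2$, the differentiability hypothesis can thus be dropped from the results of \cite{BRo2} on holonomic sheaves. We do not know whether the bound $2n-1$ in Theorem \ref{continuous} is optimal.
\end{remark}

\section{Examples}

Our first example shows that $2n$ cannot be increased in Theorems \ref{main} and \ref{charged}. It is an induced module; for another non-differentiable module of this kind, see \cite[Section 2]{BRo2}.

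\begin{example}
Let $X$ be affine. Let $A$ act on $A \otimes_K A$ through the first factor, and let $V$ act on both factors. This is an $AV$-module. Each operator raises degrees by a bounded amount, so its Gelfand--Kirillov dimension is at most $2n$. Elements of $I_1$ differentiate only the second factor. If $\eta(y) \neq 0$, then $\delta(y)^N (1 \otimes \eta) \in I_N$ sends $1 \otimes y$ to
$$ \delta(y)^N (1 \otimes \eta(y)) \neq 0. $$
So the cyclic submodule generated by $1 \otimes y$ is not differentiable. By Theorem \ref{main}, its dimension is exactly $2n$. For any $X$, the same computation applies to the constant sheaf $K(X) \otimes_K K(X)$. The action of $\Theta$ on it has no continuous extension to jets.
\end{example}

The bounds of Corollary \ref{order} are attained by the jet modules of \cite{BB}.

\begin{example}
Let $X = \Aff^n$ and let $W$ be a finite-dimensional graded module for $\bigoplus_{j \geq 0} L_j$. Formula (\ref{action}) makes $A \otimes W$ a holonomic $AV$-module of the same length as $W$.

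For $n \geq 2$, take $W = \m / \m^{\ell+1}$ with $\m = (X_1, \ldots, X_n)$. It has length $\ell$, and $L_{\ell-1} W \neq 0$. Hence $A \otimes W$ is not $\ell$-differentiable.

For $n = 1$ and $\ell \geq 2$, take the subquotient $W = L_1 \oplus L_3 \oplus L_4 \oplus \ldots \oplus L_{\ell+1}$ of the adjoint module. It has length $\ell$, and $L_\ell W \neq 0$. Hence $A \otimes W$ is not $(\ell+1)$-differentiable. In the remaining case $n = \ell = 1$, the optimal value $2$ is given by Theorem \ref{filtration}.
\end{example}

In the rest of the paper, we show that Corollary \ref{conj} fails for $X = \Aff^1$. We write $x$ for the coordinate and $z$ for the formal variable $X_1$, and put
$$ k = K(x), \quad \del = \pd{x}, \quad \theta = z \pd{z}. $$
Let $\Lambda = k[[z]][\del, \theta]$ be the ring of differential operators in the commuting derivations $\del$ and $\theta$. It is a Noetherian domain, $z \Lambda = \Lambda z$, and $\theta$ is central in $\Lambda / z \Lambda$. Let $T$ be the injective hull of the $\Lambda$-module $k = k[[z]]/(z)$.

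\begin{lemma}
\label{hull}
Every finitely generated submodule of $T$ is finite-dimensional over $k$, and $T$ has the same cardinality as $K$.
\end{lemma}
\begin{proof}
Let $P \subset T$ be a finitely generated submodule containing $k$. The kernels and images of the powers of $z$ on $P$ are submodules. The kernels stabilize, so $z^l P \cap \ker z^l = 0$ for large $l$. Since $k \subset \ker z^l$ is an essential submodule, $z^l P = 0$. The same argument shows that $\theta$ is nilpotent on $P \cap \ker z$.

The $k[\del]$-module $T' = \ker z \cap \ker \theta \subset T$ is an essential extension of $k$. Let $Q$ be the division ring of fractions of the principal ideal domain $k[\del]$. The left module $Q / k[\del]$ is divisible, hence injective, and the class of $\del^{-1}$ generates a copy of $k$ in it. So $T'$ embeds into $Q / k[\del]$, which is a torsion module of cardinality $|K|$. In particular, the finitely generated $k[\del]$-module $P \cap T'$ is finite-dimensional over $k$. Both claims now follow from the nilpotency of the $k$-linear operators $z$ and $\theta$ established above.
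\end{proof}

Choose a sequence $(a_j, b_j)_{j \geq 1}$ in which every element of $\Z_+^2$ occurs infinitely often. For $\lambda \in K$, with the convention $0^0 = 1$, put
$$ u_\lambda = \sum_{j \geq 1} \lambda^{b_j} x^{a_j} z^{j!} \ \in K[x][[z]]. $$
We apply to these series the classical gap argument of Liouville.

\begin{lemma}
\label{gaps}
The series $\del^a \theta^b u_\lambda$, where $a, b \geq 0$ and $\lambda \in K$, are algebraically independent over $k$.
\end{lemma}
\begin{proof}
Suppose that $P(u) = 0$, where $u = (u_{\lambda_1}, \ldots, u_{\lambda_q})$ with distinct $\lambda_i$. Here $P$ is a non-zero polynomial over $k$, of the least possible degree, in variables $Z_{iab}$ standing for $\del^a \theta^b u_{\lambda_i}$. By minimality, the operators
$$ P_i = \sum_{a,b} \frac{\del P}{\del Z_{iab}}(u)\, \del^a \theta^b \ \in \Lambda $$
are not all zero. Write $P_i \equiv z^e p_i(\del, \theta)$ modulo $z^{e+1} \Lambda$, where the $p_i \in k[\del, \theta]$ are not all zero.

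Let $j$ be large. Write $u = v + \varepsilon$, where $v$ consists of the terms with index less than $j$. By the Taylor formula,
$$ P(v) \equiv - \sum_i P_i \varepsilon_i \pmod{z^{2 \cdot j!}}. $$
So $P(v)$ is divisible by $z^{j!}$. It is also a polynomial in $z$ of degree at most $(j-1)! \deg P < j!$, hence $P(v) = 0$. Taking the coefficient of $z^{e + j!}$, we get
$$ \sum_i \lambda_i^{b_j}\, p_i(\del, j!)\, x^{a_j} = 0. $$
Each pair $(a,b)$ occurs for infinitely many $j$, so $\sum_i \lambda_i^b\, p_i(\del, t)\, x^a = 0$ in $k[t]$ for all $a, b$. By the Vandermonde determinant, $p_i(\del, t)\, x^a = 0$ for all $i$ and $a$. Thus all $p_i$ vanish, a contradiction.
\end{proof}

\begin{lemma}
\label{tau}
There is a $k$-linear derivation $\tau : k[[z]] \to T$ which commutes with $\del$ and $\theta$, and maps $K[x][[z]]$ onto $T$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the module of K\"ahler differentials of the abstract $k$-algebra $k[[z]]$. Since $\del$ and $\theta$ preserve $k$, they act on $\Omega$ by Lie derivatives and make it a $\Lambda$-module. In characteristic $0$, algebraically independent elements have linearly independent differentials. So by Lemma \ref{gaps}, the elements $du_\lambda$ are a basis of a free $\Lambda$-submodule. By Lemma \ref{hull}, we can map this basis onto the set $T$. As $T$ is injective, this map extends to a homomorphism $\Omega \to T$. Let $\tau$ be its composition with $d$.
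\end{proof}

\begin{theorem}
\label{counter}
There is a holonomic sheaf of $\AV$-modules on $\Aff^1$ which is not differentiable.
\end{theorem}
\begin{proof}
The $k$-vector space $T$ defines a constant quasi-coherent sheaf. Put $\M = \OO \oplus T$. Every non-empty open set $U$ is a chart with parameter $x$, and (\ref{iso}) reads $A \hh V = A \del \ltimes A[[z]] \theta$. Let $A$ and $\del$ act on $\M(U) = A \oplus T$ componentwise. For $f \in A[[z]]$, put $D_f = f \theta - \theta(f) \in \Lambda$ and
$$ (f \theta) \cdot (a, t) = \big( 0, \ D_f t + a\, \tau(f) \big). $$
This expression is $A$-linear in $f$ and in $(a,t)$. Since $\tau$ commutes with $\del$, the commutator of $\del$ with the action of $f \theta$ is the action of $\del(f) \theta$. Next, $[f \theta, g \theta] = h \theta$ with $h = f \theta(g) - g \theta(f)$, and
$$ [D_f, D_g] = D_h, \qquad \tau(h) = D_f \tau(g) - D_g \tau(f). $$
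The second equality holds because $\tau$ is a derivation commuting with $\theta$. So $\M(U)$ is an $\AV(U)$-module. These actions commute with restrictions.

By Lemma \ref{tau}, $\M(U)$ is generated by $(1,0)$. Let us compute its dimension. A finite subset of $\AV(U)$ lies in the subalgebra generated by $\del$, finitely many functions, and finitely many jets $f_i \theta$. Given a vector $(a,t)$, let $P \subset T$ be the $\Lambda$-submodule generated by $t$ and the $\tau(f_i)$. Our operators act on $k \oplus P$, which is finite-dimensional over $k$ by Lemma \ref{hull}. In a basis, $\del$ acts as $d/dx$ plus a matrix over $K(x)$, and the other operators are matrices over $K(x)$. So there are $q \in K[x]$ and a constant $c$ such that, after $r$ steps from $(a,t)$, all coordinates have the form $p / q^{r+1}$ with $\deg p \leq c(r+1)$. The growth is therefore at most linear. The vectors $(x^r, 0)$ show that $\GK \M(U) = 1$, so $\M$ is holonomic.

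Finally, $z^{N-1} \theta \in I_N$ acts on $T$ as $z^{N-1} (\theta - N + 1)$. A non-zero element of the domain $\Lambda$ acts surjectively on the injective module $T \neq 0$. Hence $I_N \M(U) \neq 0$ for every $N$.
\end{proof}

In agreement with Theorem \ref{main}, the module $\M(U)$ is locally differentiable and is not finitely generated over $A \# U(V)$. It becomes cyclic only through the discontinuous action of the jets $u_\lambda \theta$.

\begin{thebibliography}{99}

\bibitem{BB} Y.~Billig, E.~Bouaziz, \emph{Sheaves of $AV$-modules on quasi-projective varieties}, Math. Res. Lett., to appear; arXiv:2409.02677.

\bibitem{BF} Y.~Billig, V.~Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. \textbf{720} (2016), 199--216.

\bibitem{BFN} Y.~Billig, V.~Futorny, J.~Nilsson, \emph{Representations of Lie algebras of vector fields on affine varieties}, Israel J. Math. \textbf{233} (2019), 379--399.

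\bibitem{BI} Y.~Billig, C.~Ingalls, \emph{A universal sheaf of algebras governing representations of vector fields on quasi-projective varieties}, arXiv:2302.07918.

\bibitem{BI2} Y.~Billig, C.~Ingalls, \emph{$AV$-modules on affine algebraic groups}, arXiv:2611.00905.

\bibitem{BIN} Y.~Billig, C.~Ingalls, A.~Nasr, \emph{$\mathcal{AV}$ modules of finite type on affine space}, arXiv:2002.08388.

\bibitem{BRo1} Y.~Billig, H.~Rocha, \emph{Holonomic $A\mathcal{V}$-modules for the affine space}, arXiv:2410.21121.

\bibitem{BRo2} Y.~Billig, H.~Rocha, \emph{Differentiable holonomic $AV$-modules}, arXiv:2511.14984.

\bibitem{Bou1} E.~Bouaziz, \emph{Infinitesimally equivariant bundles on complex manifolds}, arXiv:2211.13359.

\bibitem{Bou2} E.~Bouaziz, \emph{Symbols at infinity and Lie algebras of vector fields}, arXiv:2609.25973.

\bibitem{BR} E.~Bouaziz, H.~Rocha, \emph{Annihilators of $A\mathcal{V}$-modules and differential operators}, J. Algebra \textbf{636} (2023), 869--887.

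\bibitem{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{XL} Y.~Xue, R.~L\"u, \emph{Classification of simple bounded weight modules of the Lie algebra of vector fields on $\mathbb{C}^n$}, Israel J. Math. \textbf{253} (2023).

\end{thebibliography}

\end{document}
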